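\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\MOT}{\operatorname{MOT}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\wt}{\widetilde}

\title{Sharp Stability and Dual Attainment for Wasserstein-Relaxed\\ Entropic Martingale Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wasserstein-relaxed entropic martingale optimal transport (WEMOT) was introduced by Chen, Xu and Zhang as a stable substitute for martingale optimal transport (MOT). They proved that its value is locally $2/3$-H\"older in the first marginal. We show that it is locally Lipschitz in $W_2$, with a constant that is optimal in all parameters up to a factor of four. For marginals in a ball, it is Lipschitz in $W_p$ for every $p>1$, and its worst-case modulus of continuity in $W_1$ is $(2+o(1))\,t\sqrt{\lambda\epsilon\log(1/t)}$, where $\lambda$ and $\epsilon$ are the penalty and entropy parameters. For empirical marginals with enough moments, the error is of order $n^{-1/2}$ in every dimension. These results rest on dual attainment, which we prove for all marginals with finite second moments, and on a sub-Gaussian estimate for the martingale multiplier. We also characterize when WEMOT converges to MOT at the previously known rate.
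\end{abstract}

\tableofcontents

\section{Introduction}

Martingale optimal transport computes model-independent bounds on option prices \cite{BHP}. Given marginals $\mu,\nu$ on $\R^d$ and a cost $c$, its value is
\[
\MOT(\mu,\nu):=\inf_{\pi\in\Pi_M(\mu,\nu)}\int c\,d\pi,
\]
where $\Pi_M(\mu,\nu)$ is the set of martingale couplings. This value depends continuously on marginals in convex order when $d=1$ \cite{BP,W}, but not when $d\ge2$ \cite{BJ}. Mattesini and Wiesel \cite{MW} recover H\"older continuity when the marginals are nondegenerate and admit martingale couplings with uniform two-sided density bounds.

To obtain a problem that is stable for all marginals, Chen, Xu and Zhang \cite{CXZ} proposed the Wasserstein-relaxed entropic problem
\begin{equation}\label{eq:wemot}
M^{\lambda,\epsilon}(\mu,\nu):=\inf_{\substack{\eta\in\cP_2(\R^d)\\ \pi\in\Pi_M(\mu,\eta)}}\Bigl\{\int c\,d\pi+\epsilon H(\pi\mid\mu\otimes\eta)+\lambda W_2^2(\eta,\nu)\Bigr\}.
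\end{equation}
For bounded Lipschitz costs, their stability theorem \cite[Theorem 3.7]{CXZ} bounds the change in the value by $O\bigl(W_2(\mu,\wt\mu)^{2/3}+W_2(\nu,\wt\nu)\bigr)$. They leave open whether $2/3$ is optimal. To our knowledge this is the best estimate available for \eqref{eq:wemot}.

Our main result is that the optimal exponent is $1$. For a bounded cost that is $L$-Lipschitz in its first variable and has oscillation $\omega$ in its second, Theorem~\ref{thm:W2} gives
\[
|M^{\lambda,\epsilon}(\wt\mu,\nu)-M^{\lambda,\epsilon}(\mu,\nu)|\le\bigl(L+2\sqrt{\lambda\omega}+\sqrt{2\lambda\epsilon d}+2\lambda K\bigr)\,W_2(\mu,\wt\mu).
\]
Here $K$ bounds the distance from the optimal relaxed marginals to $\nu$. None of the four terms can be lowered. No modulus of continuity in the second variable is needed, and the theorem also covers unbounded costs such as $\pm|x-y|$. Theorem~\ref{thm:Wp} extends the Lipschitz bound to all $W_p$ with $p>1$. At $p=1$ the Lipschitz bound fails, and we find the exact leading term of the modulus. Lipschitz bounds were known for two related problems without entropy: the projection distance in convex order \cite{ACJ,KKRW}, which corresponds to $c=0$, and transport with an $L^1$ penalty on the martingale defect \cite{MW}.

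The perturbations that matter most in practice come from sampling. If $\mu$ has a density and $\mu_n$ is an empirical measure, the bound of \cite{CXZ} gives at best $n^{-2/(3d)}$, and even a Lipschitz bound gives at best $n^{-1/d}$. Theorem~\ref{thm:sample} shows that the error is $O(n^{-1/2})$ for every Lipschitz cost, under a polynomial moment condition. Such rates are known for entropic transport without a martingale constraint \cite{MN,RS,S}. From \cite{RS,S} we take the ideas of testing the empirical problem with the population density and of bounding that density by a covering argument. In our problem the multiplier may be unbounded and the relaxed marginal moves with the sample.

These estimates come from a dual optimizer. In \cite[Theorem 3.4]{CXZ}, one is shown to exist if $\mu$ is a Dirac mass, or if $\mu$ is compactly supported and full-dimensional, $\nu$ is much more dispersed than $\mu$, and $\lambda$ is large. Attainment results with a fixed second marginal need $d=1$ \cite{NW} or conditions on the supports \cite{CMS,KRW}. Theorem~\ref{thm:dual} proves attainment for WEMOT for all $\mu,\nu\in\cP_2(\R^d)$ and all $\lambda,\epsilon>0$. We obtain the multiplier by perturbing the drift, in the spirit of the constraint qualification of \cite{CMS}. Relaxing the second marginal makes every square-integrable drift feasible, so the qualification is automatic. The optimality condition for the Wasserstein term then makes the multiplier conditionally sub-Gaussian, which yields the sharp constants.

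Finally, \cite[Theorem 3.9]{CXZ} bounds $|M^{\lambda,\epsilon}-\MOT|$ by $C(\lambda^{-1}+\epsilon\log(1+\lambda))$ under geometric and compactness assumptions. Theorem~\ref{thm:conv} replaces these with a necessary and sufficient condition.

Section~\ref{sec:form} sets up the problem and Section~\ref{sec:main} states the results. Dual attainment is proved in Section~\ref{sec:dual}, and the stability and convergence estimates in Section~\ref{sec:stab}.

\section{Problem Formulation}\label{sec:form}

\subsection{Notation and preliminaries}

We write $\cP_p(\R^d)$ for the probability measures with finite $p$-th moment, $W_p$ for the Wasserstein distance, $\Pi(\mu,\nu)$ for the set of couplings, and $\mu(\varphi):=\int\varphi\,d\mu$. For a random vector $U$, set $\|U\|_p:=(\E|U|^p)^{1/p}$. The letter $G$ denotes a standard Gaussian vector in $\R^d$, independent of all other variables.

Relative entropy is denoted by $H$, and mutual information by
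\[
I(U;V):=H\bigl(\Law(U,V)\mid\Law(U)\otimes\Law(V)\bigr)=\E\,H\bigl(\Law(U\mid V)\mid\Law(U)\bigr).
\]
We use the joint convexity and weak lower semicontinuity of $H$, the data processing inequality, and the entropy inequality $\E[D\Phi]\le\E[D\log D]+\log\E e^{\Phi}$ for $D\ge0$ with $\E D=1$. We also use the Gaussian channel bound (see \cite[Lemma 6.1]{CXZ})
\begin{equation}\label{eq:channel}
I(U;U+\sigma G)\le\frac d2\log\Bigl(1+\frac{\E|U|^2}{d\sigma^2}\Bigr).
\end{equation}

\subsection{The primal and dual problems}

Throughout, $\lambda,\epsilon>0$, and $c:\R^d\times\R^d\to\R$ is continuous with at most linear growth. We abbreviate $M:=M^{\lambda,\epsilon}$.

A \emph{triple} for $\mu,\nu\in\cP_2(\R^d)$ is a random vector $(X,Z,Y)$ with $X\sim\mu$, $Y\sim\nu$ and $\|Z\|_2<\infty$. By the gluing lemma, $M(\mu,\nu)$ is the infimum of
\[
J(X,Z,Y):=\E\bigl[c(X,Z)+\lambda|Z-Y|^2\bigr]+\epsilon I(X;Z)
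\]
over triples with $\E[Z\mid X]=X$.

The infimum is attained, as in \cite[Theorem 5.1]{CXZ}. Indeed, it is finite because $Z=X+G$ is feasible, and the quadratic term keeps $\|Z\|_2$ bounded along a minimizing sequence. The laws are therefore tight, with uniformly integrable first moments. The martingale constraint and $\E c(X,Z)$ pass to weak limits, and the other two terms are lower semicontinuous.

Making $X$ and $Y$ conditionally independent given $Z$ changes neither $J$ nor the constraint. An \emph{optimal triple} is a minimizer with this property. For an optimal triple we write
\[
\pi:=\Law(X,Z),\qquad\eta:=\Law(Z),\qquad\gamma:=\Law(Z,Y).
\]
Then $\|Z-Y\|_2=W_2(\eta,\nu)$, and every optimizer of \eqref{eq:wemot} arises in this way.

For Borel $f:\R^d\to\R$ and $h:\R^d\to\R^d$, set $c_h(x,z):=c(x,z)-h(x)\cdot(z-x)$. Following \cite{CXZ}, define
\[
\Gamma_{f,h}(z):=-\epsilon\log\int e^{(f(x)-c_h(x,z))/\epsilon}\,\mu(dx),\qquad
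Q_\lambda g(y):=\inf_{z\in\R^d}\{g(z)+\lambda|z-y|^2\}.
\]
Let $\mathcal D_2$ be the set of pairs with $f\in L^1(\mu)$, $h\in L^2(\mu;\R^d)$ and $Q_\lambda\Gamma_{f,h}\in L^1(\nu)$. For such a pair, $g:=\Gamma_{f,h}$ satisfies
\[
-C(1+|z|^2)\le g(z)\le C(1+|z|).
\]
The upper bound is Jensen's inequality, and the lower bound holds because $Q_\lambda g$ is finite at some point. In particular, $\mathcal D_2$ is contained in the admissible class $\mathcal D$ of \cite[Definition 3.2]{CXZ}.

Whenever $g(z)$ is finite, put
\begin{equation}\label{eq:r}
r(x,z):=e^{(f(x)+g(z)-c_h(x,z))/\epsilon},\qquad\mu^z(dx):=r(x,z)\,\mu(dx).
\end{equation}
Then $\mu^z$ is a probability measure. If $f$ and $c_h(\cdot,z)$ are integrable under a probability measure $\varrho$, then
\begin{equation}\label{eq:gibbs}
\varrho\bigl(c_h(\cdot,z)\bigr)+\epsilon H(\varrho\mid\mu)=\varrho(f)+g(z)+\epsilon H(\varrho\mid\mu^z).
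\end{equation}
Applying this to $\varrho=\Law(X\mid Z=z)$ for a feasible triple and integrating gives weak duality:
\begin{equation}\label{eq:weak}
M(\mu,\nu)\ge\mu(f)+\nu(Q_\lambda\Gamma_{f,h})\qquad\text{for all }(f,h)\in\mathcal D_2.
\end{equation}

\section{Main Results}\label{sec:main}

The quantitative statements use two conditions on the cost.

\begin{assumption}\label{as:z}
There are $\omega,\kappa\ge0$ such that $|c(x,z)-c(x,z')|\le\omega+\kappa|z-z'|^2$ for all $x,z,z'$.
\end{assumption}

\begin{assumption}\label{as:x}
There is $L\ge0$ such that $|c(x,z)-c(x',z)|\le L|x-x'|$ for all $x,x',z$.
\end{assumption}

A bounded cost satisfies Assumption~\ref{as:z} with $\kappa=0$ and $\omega=\sup c-\inf c$. A cost that is $\ell$-Lipschitz in $z$ satisfies it with any $\kappa>0$ and $\omega=\ell^2/(4\kappa)$. We set
\[
\Lambda:=\lambda+\kappa,\qquad B:=2\sqrt{\Lambda\omega}+\sqrt{2\Lambda\epsilon d}.
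\]

\subsection{Dual attainment}

\begin{theorem}\label{thm:dual}
Let $\mu,\nu\in\cP_2(\R^d)$, and let $(X,Z,Y)$ be an optimal triple. There is $(f,h)\in\mathcal D_2$ such that, with $g:=\Gamma_{f,h}$ and $r$ as in \eqref{eq:r},
\[
M(\mu,\nu)=\mu(f)+\nu(Q_\lambda g),\qquad\pi=r\,(\mu\otimes\eta),\qquad Q_\lambda g(Y)=g(Z)+\lambda|Z-Y|^2\quad\text{a.s.}
\]
If Assumption~\ref{as:z} holds, then $\xi:=h(X)-2\lambda(Z-Y)$ satisfies
\begin{equation}\label{eq:subg}
\E\bigl[e^{\xi\cdot w/\epsilon}\mid Z,Y\bigr]\le e^{(\omega+\Lambda|w|^2)/\epsilon}\qquad\text{for all }w\in\R^d.
\end{equation}
\end{theorem}

Since $\mathcal D_2\subset\mathcal D$, the dual problem of \cite{CXZ} has an optimizer for every bounded continuous cost and every pair of marginals in $\cP_2(\R^d)$.

\subsection{Stability under marginal perturbations}

For $\mu,\nu,\wt\mu,\wt\nu\in\cP_2(\R^d)$, write
\[
\Delta M:=|M(\wt\mu,\wt\nu)-M(\mu,\nu)|,\qquad\Delta_p:=W_p(\mu,\wt\mu),\qquad\Delta_p':=W_p(\nu,\wt\nu).
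\]

\begin{theorem}\label{thm:W2}
Suppose Assumptions~\ref{as:z} and~\ref{as:x} hold. Let $\eta,\wt\eta$ be any optimal relaxed marginals for the two problems, and set $K:=\max\{W_2(\eta,\nu),W_2(\wt\eta,\wt\nu)\}$. Then
\begin{equation}\label{eq:W2}
\Delta M\le(L+B+2\lambda K)\,\Delta_2+2\lambda K\Delta_2'+\lambda(\Delta_2')^2.
\end{equation}
If the four marginals have second moments at most $R^2$, then $K\le2R+B/\lambda$.
\end{theorem}

For bounded costs, $K$ is also at most the constant $\overline K$ of \cite[Theorem 3.7]{CXZ}, as shown in the proof of that theorem. The next result treats the weaker distances $W_p$.

\begin{theorem}\label{thm:Wp}
Suppose Assumptions~\ref{as:z} and~\ref{as:x} hold. For $R>0$, set $C_R:=L+2B+6\lambda R$.
\begin{itemize}
\item[(i)] Let $1<p\le2$ and $q:=p/(p-1)$. If the four marginals have $q$-th moments at most $R^q$, then
\[
\Delta M\le\bigl(C_R+\sqrt{\Lambda\epsilon q}\bigr)(\Delta_p+\Delta_p').
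\]
\item[(ii)] If the four marginals are supported in $\{|x|\le R\}$, then, with $\chi(t):=t\sqrt{\log(2R/t)}$ and $\chi(0):=0$,
\[
\Delta M\le2\sqrt{\Lambda\epsilon}\,\bigl(\chi(\Delta_1)+\chi(\Delta_1')\bigr)+C_R(\Delta_1+\Delta_1').
\]
\end{itemize}
\end{theorem}

Both theorems are sharp within the class of costs considered in \cite{CXZ}.

\begin{proposition}\label{prop:sharp}
Let $\kappa=0$, and fix $d,\lambda,\epsilon$ and $L,\omega,K_0\ge0$.
\begin{itemize}
\item[(i)] Let $a$ be any of the four numbers $L$, $2\sqrt{\lambda\omega}$, $\sqrt{2\lambda\epsilon d}$, $2\lambda K_0$. There are a bounded Lipschitz cost satisfying Assumptions~\ref{as:z} and~\ref{as:x}, and marginals with $\nu=\wt\nu$, $\Delta_2\to0$ and $\limsup K\le K_0$, such that $\liminf\Delta M/\Delta_2\ge a$.
\item[(ii)] Let $c=0$, $|v|=R$, $0<\tau<1/2$ and $\mu_\tau:=(1-\tau)\delta_0+\tau\delta_v$. Then
\[
M(\mu_\tau,\delta_0)-M(\delta_0,\delta_0)\ge2R\tau(1-\tau)\sqrt{\lambda\epsilon\log\tfrac{1-\tau}{\tau}}.
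\]
\end{itemize}
\end{proposition}

By (i), the coefficient of $\Delta_2$ in \eqref{eq:W2} is optimal up to a factor of four for every choice of parameters with $\kappa=0$. In (ii) we have $W_p(\mu_\tau,\delta_0)=R\tau^{1/p}$. Letting $\tau\to0$ shows that the leading term of Theorem~\ref{thm:Wp}(ii) is exact, including its constant. Taking $\tau=e^{-q}$ shows that the growth $\sqrt{\lambda\epsilon q}$ in Theorem~\ref{thm:Wp}(i) is necessary. Assumption~\ref{as:x} cannot be dropped, because $M(\delta_x,\delta_0)=c(x)+\lambda|x|^2$ when $c$ depends only on $x$.

\subsection{Stability under sampling}

\begin{theorem}\label{thm:sample}
Let $c$ be $L$-Lipschitz in each variable, let $q:=18(d+1)$, and let $\mu,\nu\in\cP_q(\R^d)$. Let $\mu_n$ and $\nu_{n'}$ be the empirical measures of two independent i.i.d.\ samples from $\mu$ and $\nu$. Then
\[
\E\,|M(\mu_n,\nu_{n'})-M(\mu,\nu)|\le C\Bigl(1+\int|x|^q\,d\mu+\int|y|^q\,d\nu\Bigr)\Bigl(\frac1{\sqrt n}+\frac1{\sqrt{n'}}\Bigr),
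\]
where $C$ depends only on $d,\lambda,\epsilon,L$.
\end{theorem}

The exponent $1/2$ is optimal. For $c=0$ one has $M(\delta_0,\nu)=\lambda|\int y\,d\nu|^2$, and its plug-in estimator fluctuates at order $(n')^{-1/2}$ when $\nu$ is a nondegenerate Gaussian with nonzero mean. We have not optimized the order $q$ or the constant $C$.

\subsection{Convergence to martingale optimal transport}

\begin{theorem}\label{thm:conv}
Let $c$ be $L$-Lipschitz in each variable, and let $\mu,\nu\in\cP_2(\R^d)$ be in convex order. The following are equivalent.
\begin{itemize}
\item[(a)] There is $C$ such that $|M^{\lambda,\epsilon}(\mu,\nu)-\MOT(\mu,\nu)|\le C\bigl(\lambda^{-1}+\epsilon\log(1+\lambda)\bigr)$ for all $\lambda\ge1$ and $\epsilon>0$.
\item[(b)] There is $h\in L^2(\mu;\R^d)$ such that $\int c_h\,d\pi\ge\MOT(\mu,\nu)$ for all $\pi\in\Pi(\mu,\nu)$.
\end{itemize}
\end{theorem}

The assumptions of \cite[Theorem 3.9(ii)]{CXZ} imply (b) with a bounded $h$, by the results of \cite{CMS}. Our proof that (b) implies (a) follows the argument of \cite{CXZ}. The new point is the converse.

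\section{Dual Attainment}\label{sec:dual}

\subsection{Existence of dual optimizers}

We first construct $h$, then $f$, and then verify the optimality condition for the Wasserstein term.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
\emph{Step 1: the martingale multiplier.}
For $b\in L^2(\mu;\R^d)$, let $V(b)$ be the infimum of $J(X',Z',Y')$ over triples with $\E[Z'\mid X']=b(X')$. The functional $J$ is convex in the law of the triple. Since the first marginal is fixed, $b$ is affine in that law. Hence $V$ is convex.

The function $V$ is bounded below, because $c(x,z)+\lambda|z-y|^2\ge-C(1+|x|+|y|)$. Taking $Z'=b(X')+G$ and using \eqref{eq:channel} shows that it is bounded above on bounded sets. A finite convex function on a Hilbert space with this property is continuous and subdifferentiable \cite[Chapter I]{ET}. Let $h\in\partial V(\mathrm{id})$. Since $V(\mathrm{id})=M(\mu,\nu)$, every triple satisfies
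\begin{equation}\label{eq:lag}
\E\bigl[c_h(X',Z')+\lambda|Z'-Y'|^2\bigr]+\epsilon I(X';Z')\ge M(\mu,\nu),
\end{equation}
whether or not it is a martingale. Equality holds for $(X,Z,Y)$.

\medskip\noindent\emph{Step 2: the Gibbs density.}
Glue an arbitrary $\pi'\in\Pi(\mu,\eta)$ to $\gamma$ and apply \eqref{eq:lag}. This shows that $\pi$ minimizes $\int c_h\,d\pi'+\epsilon H(\pi'\mid\mu\otimes\eta)$ over $\Pi(\mu,\eta)$.

For a nonnegative measurable cost $\bar c\in L^1(\mu\otimes\eta)$, the minimizer of entropic transport has density $e^{(f(x)+g(z)-\bar c(x,z))/\epsilon}$ with $f\in L^1(\mu)$ and $g\in L^1(\eta)$ \cite[Theorem 4.2]{N}. We have $|c_h(x,z)|\le a(x)+|z|^2$ for some $a\in L^1(\mu)$. Adding $a(x)+|z|^2$ to the cost does not change the minimizer, so the same representation holds for $c_h$.

Fix real-valued Borel versions of $f$ and $h$. The second marginal constraint gives $g=\Gamma_{f,h}$ $\eta$-a.e. From now on we take $g:=\Gamma_{f,h}$ everywhere, allowing the value $-\infty$ for the moment. Thus $\pi=r\,(\mu\otimes\eta)$, the conditional law of $X$ given $(Z,Y)$ is $\mu^Z$, and \eqref{eq:gibbs} gives
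\begin{equation}\label{eq:value}
M(\mu,\nu)=\mu(f)+\E\bigl[g(Z)+\lambda|Z-Y|^2\bigr].
\end{equation}

\medskip\noindent\emph{Step 3: moving a small mass to a new point.}
We claim that, almost surely,
\begin{equation}\label{eq:contact}
g(z')+\lambda|z'-Y|^2\ge g(Z)+\lambda|Z-Y|^2\qquad\text{for all }z'\in\R^d.
\end{equation}
Take an integer $N$ so large that
\[
F:=\{x:|x|+|f(x)|+|h(x)|\le N\},\qquad T:=\{z:|z|+|g(z)|\le N\}
\]
satisfy $\mu(F)>0$ and $\eta(T)>0$. Define $g_N$ like $g$, but with the integral restricted to $F$. Then $g_N$ is finite and continuous, and $g_N\downarrow g$ as $N\to\infty$. Fix $z'$ and let
\[
\varrho:=\one_F\,e^{(f+g_N(z')-c_h(\cdot,z'))/\epsilon}\,\mu.
\]
This probability measure satisfies $\varrho(c_h(\cdot,z'))+\epsilon H(\varrho\mid\mu)=\varrho(f)+g_N(z')$. Its density is bounded, and $r$ is bounded away from zero on $F\times T$. Hence $\varrho\le C\mu^z$ for all $z\in T$.

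Let $S\subset\R^{2d}$ be Borel, and set
\[
\alpha:=\int_S\mu^z\,\gamma(dz,dy)\le\mu,\qquad\zeta:=\frac{\alpha-\gamma(S)\varrho}{\eta(T)}.
\]
The signed measure $\zeta$ has mass zero. For small $t>0$, build a triple $(X_t,Z_t,Y)$ as follows. Given $(Z,Y)=(z,y)$, toss a coin with success probability $t\one_S(z,y)$. On success, set $Z_t=z'$ and draw $X_t$ from $\varrho$. Otherwise, set $Z_t=z$ and draw $X_t$ from
\[
\mu^{z,y}_t:=\mu^z+\frac{t\one_T(z)}{1-t\one_S(z,y)}\,\zeta.
\]
For small $t$ this is a probability measure, uniformly in $(z,y)$. The law of $X_t$ is
\[
\mu-t\alpha+t\gamma(S)\varrho+t\eta(T)\zeta=\mu.
\]
By data processing, $I(X_t;Z_t)$ is at most the mutual information between $X_t$ and $(Z,Y,\text{coin})$. Apply \eqref{eq:lag} to the new triple, and use \eqref{eq:gibbs} and \eqref{eq:value}. We obtain
\begin{equation}\label{eq:pert}
0\le t\int_S\bigl[g_N(z')+\lambda|z'-y|^2-g(z)-\lambda|z-y|^2\bigr]\,d\gamma+\epsilon\int H(\mu_t^{z,y}\mid\mu^z)\,d\gamma.
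\end{equation}

We show that the last integral is $o(t)$. Let $u(x,z):=\one_T(z)\,(d\zeta/d\mu^z)(x)$, so that $-C\le u\le C/r$. Let $\phi(v):=(1+v)\log(1+v)-v$, a convex function with $\phi(0)=\phi'(0)=0$. For small $t$, the integral is at most $\int\phi(2tu)\,d\pi$. Since $\phi(v)\le1+v^+\log(1+v^+)$ and $2tu\le1/r$,
\[
\int\phi(2tu)\,d\pi\le1+\int\log(1+1/r)\,d(\mu\otimes\eta).
\]
The right-hand side is finite because $\log r\in L^1(\mu\otimes\eta)$. Moreover, $\phi(2tu)/t$ decreases to zero as $t\downarrow0$. Dominated convergence gives the bound $o(t)$.

Divide \eqref{eq:pert} by $t$ and let $t\downarrow0$. As $S$ is arbitrary, the bracket is nonnegative $\gamma$-a.e. This holds simultaneously for all large $N$ and all rational $z'$, and hence for all $z'$ by continuity of $g_N$. Letting $N\to\infty$ proves \eqref{eq:contact}.

\medskip\noindent\emph{Step 4: conclusion.}
By \eqref{eq:contact}, $g$ is finite everywhere and $Q_\lambda g(Y)=g(Z)+\lambda|Z-Y|^2$ a.s. Hence $Q_\lambda g\in L^1(\nu)$, so $(f,h)\in\mathcal D_2$, and \eqref{eq:value} becomes $M(\mu,\nu)=\mu(f)+\nu(Q_\lambda g)$.

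Finally, use the definition of $g$ and then \eqref{eq:contact} with $z'=Z+w$:
\[
\int e^{(h(x)\cdot w+c(x,Z)-c(x,Z+w))/\epsilon}\,\mu^Z(dx)=e^{(g(Z)-g(Z+w))/\epsilon}\le e^{(2\lambda(Z-Y)\cdot w+\lambda|w|^2)/\epsilon}.
\]
Under Assumption~\ref{as:z}, this implies \eqref{eq:subg}.
\end{proof}

\subsection{Bounds on the martingale multiplier}

From now on, $(f,h)$ denotes the pair just constructed. The next proof starts with a Gaussian integration, a device also used in the proof of \cite[Theorem 3.4]{CXZ} to show that $h\in L^2(\mu)$.

\begin{lemma}\label{lem:h}
Suppose Assumption~\ref{as:z} holds.
\begin{itemize}
\item[(i)] $\|h(X)\|_2\le B+2\lambda W_2(\eta,\nu)$ and $W_2(\eta,\nu)\le\|X\|_2+\|Y\|_2+B/\lambda$.
\item[(ii)] For $q\ge2$,
\[
\|h(X)\|_q\le B+\sqrt{\Lambda\epsilon q}+2\lambda(\|X\|_q+\|Y\|_q),\qquad2\lambda\|Z-Y\|_q\le B+\|h(X)\|_q.
\]
\item[(iii)] Suppose $|X|,|Y|\le R$, and let $D$ be a random variable with values in $[0,2R]$ and mean $t$. Then
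\begin{align*}
\E[|h(X)|D]&\le(B+4\lambda R)t+2\sqrt{\Lambda\epsilon}\,\chi(t),\\
2\lambda\E[|Z-Y|D]&\le(2B+4\lambda R)t+2\sqrt{\Lambda\epsilon}\,\chi(t).
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<\theta<1$. Integrating \eqref{eq:subg} against $w\sim N(0,\frac{\theta\epsilon}{2\Lambda}I_d)$ gives
\[
\E\,e^{\theta|\xi|^2/(4\Lambda\epsilon)}\le e^{\omega/\epsilon}(1-\theta)^{-d/2}.
\]
Let $D\ge0$ have mean $t>0$, and put $\mathcal E:=\E[(D/t)\log(D/t)]$. The entropy inequality and $-\log(1-\theta)\le\theta/(1-\theta)$ yield
\[
\frac1t\,\E[|\xi|^2D]\le4\Lambda\Bigl(\frac{\omega+\epsilon\mathcal E}{\theta}+\frac{\epsilon d/2}{1-\theta}\Bigr).
\]
The infimum of the right-hand side over $\theta$ is $4\Lambda(\sqrt{\omega+\epsilon\mathcal E}+\sqrt{\epsilon d/2})^2$. Taking $D=1$, and using Cauchy--Schwarz for general $D$, we get
\begin{equation}\label{eq:xi}
\|\xi\|_2\le B,\qquad\E[|\xi|D]\le t\bigl(B+2\sqrt{\Lambda\epsilon\mathcal E}\bigr).
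\end{equation}
If $\|D\|_p=1$ with $p=q/(q-1)$, then $t\le1$, and Jensen's inequality gives
\[
\mathcal E\le(p-1)^{-1}\log\E(D/t)^p=q\log(1/t).
\]
Since $2t\sqrt{\log(1/t)}\le1$, duality of $L^p$ and $L^q$ shows that $\|\xi\|_q\le B+\sqrt{\Lambda\epsilon q}$.

Next, condition the definition of $\xi$ on $X$ and use the martingale property:
\begin{equation}\label{eq:id1}
h(X)=\E[\xi\mid X]+2\lambda\,\E[Z-Y\mid X]=\E[\xi\mid X]+2\lambda\bigl(X-\E[Y\mid X]\bigr).
\end{equation}
Jensen's inequality in \eqref{eq:subg} gives $\E[\xi\mid Z,Y]\cdot w\le\omega+\Lambda|w|^2$ for all $w$. Thus $|\E[\xi\mid Z,Y]|\le2\sqrt{\Lambda\omega}\le B$, and
\begin{equation}\label{eq:id2}
2\lambda|Z-Y|\le B+\E\bigl[|h(X)|\mid Z,Y\bigr].
\end{equation}
Parts (i) and (ii) follow from \eqref{eq:id1}, \eqref{eq:id2} and the bounds on $\|\xi\|_2$ and $\|\xi\|_q$.

In (iii), any conditional expectation of $D$ again has values in $[0,2R]$ and mean $t$, so its entropy $\mathcal E$ is at most $\log(2R/t)$. By \eqref{eq:id1},
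\[
\E[|h(X)|D]\le\E\bigl[|\xi|\,\E[D\mid X]\bigr]+4\lambda Rt,
\]
and \eqref{eq:xi} gives the first bound. The second follows from \eqref{eq:id2} and the first bound applied to $\E[D\mid Z,Y]$.
\end{proof}

\section{Stability and Convergence}\label{sec:stab}

\subsection{Quantitative stability under marginal perturbations}

We move an optimizer onto the new marginals by gluing, as in the shadow construction of \cite{EN} and in \cite{CXZ,MW}. The result is no longer a martingale. In \cite{CXZ} it is repaired by a shift and Gaussian noise, and balancing the noise against the entropy produces the exponent $2/3$. Inequality \eqref{eq:lag} lets us skip the repair.

\begin{proof}[Proof of Theorems~\ref{thm:W2} and~\ref{thm:Wp}]
Let $h$ be the multiplier for $(\mu,\nu)$, and let $(\wt X,\wt Z,\wt Y)$ be an optimal triple for $(\wt\mu,\wt\nu)$. Fix $p\in[1,2]$. Using $W_p$-optimal couplings, draw $X'\sim\mu$ given $\wt X$ and $Y'\sim\nu$ given $\wt Y$, each conditionally independently of the other variables. Then
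\[
I(X';\wt Z)\le I(\wt X;\wt Z),\qquad\E[h(X')\cdot(\wt Z-X')]=\E[h(X')\cdot(\wt X-X')].
\]
Applying \eqref{eq:lag} to $(X',\wt Z,Y')$ gives
\begin{equation}\label{eq:compare}
\begin{aligned}
M(\mu,\nu)-M(\wt\mu,\wt\nu)\le{}&\E\bigl[(L+|h(X')|)\,|X'-\wt X|\bigr]\\
&+2\lambda\,\E\bigl[|\wt Z-\wt Y|\,|Y'-\wt Y|\bigr]+\lambda\,\E|Y'-\wt Y|^2.
\end{aligned}
\end{equation}
The same inequality holds with the two problems exchanged, so it suffices to bound the right-hand side.

For $p=2$, Cauchy--Schwarz and Lemma~\ref{lem:h}(i) give Theorem~\ref{thm:W2}.

For $1<p\le2$, use H\"older's inequality, Lemma~\ref{lem:h}(ii) for both problems, and $\E|Y'-\wt Y|^2\le2R\Delta_p'$. This gives Theorem~\ref{thm:Wp}(i).

For $p=1$, apply Lemma~\ref{lem:h}(iii) to the first problem, with $D$ the function of the first coordinate given by $\E[|X'-\wt X|\mid X']$. Apply it to the second problem with $D=|Y'-\wt Y|$. Together with $\E|Y'-\wt Y|^2\le2R\Delta_1'$, this gives Theorem~\ref{thm:Wp}(ii).
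\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In all examples $\nu=\wt\nu=\delta_0$, $c\ge0$ and $c(0,0)=0$, so $M(\delta_0,\delta_0)=0$.

First let $c=0$, and suppose that $h\in L^2(\mu;\R^d)$ satisfies
\begin{equation}\label{eq:test}
\int e^{h(x)\cdot z/\epsilon}\,\mu(dx)\le e^{\lambda|z|^2/\epsilon}\qquad\text{for all }z.
\end{equation}
With $f(x):=h(x)\cdot x$, we have $Q_\lambda\Gamma_{f,h}(0)=0$. Hence \eqref{eq:weak} gives $M(\mu,\delta_0)\ge\int h(x)\cdot x\,d\mu$.

For $\mu=N(0,s^2I_d)$, the choice $h(x)=\sqrt{2\lambda\epsilon}\,x/s$ satisfies \eqref{eq:test}. Therefore
\[
M(\mu,\delta_0)\ge\sqrt{2\lambda\epsilon}\,ds=\sqrt{2\lambda\epsilon d}\;W_2(\mu,\delta_0).
\]
For $c=L\min\{|x|,1\}$ and $|x|\le1$, we have $M(\delta_x,\delta_0)\ge L|x|$. For $c=\min\{\omega,2\sqrt{\lambda\omega}|z|\}$, we have $c+\lambda|z|^2\ge2\sqrt{\lambda\omega}|z|$, so $M(\delta_x,\delta_0)\ge2\sqrt{\lambda\omega}|x|$. In these three examples let $s\to0$ or $x\to0$. Then $\lambda K^2\le\Delta M\to0$ by Theorem~\ref{thm:W2}.

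Finally, for $c=0$ we have $M(\delta_x,\delta_0)=\lambda|x|^2$ and $W_2(\eta,\delta_0)=|x|$. Comparing $x$ with $(1-s)x$, where $|x|=K_0>0$ and $s\downarrow0$, gives the slope $2\lambda K_0$. This proves (i).

For (ii) we use the Kearns--Saul inequality (see \cite{BK}):
\[
(1-\tau)e^{-\tau u}+\tau e^{(1-\tau)u}\le\exp\Bigl(\frac{(1-2\tau)u^2}{4\log\frac{1-\tau}\tau}\Bigr),\qquad u\in\R.
\]
It shows that \eqref{eq:test} holds for $\mu_\tau$ and
\[
h(x):=2\sqrt{\lambda\epsilon\log\tfrac{1-\tau}{\tau}}\;(\one_{\{x=v\}}-\tau)\,\frac vR.
\]
The integral $\int h(x)\cdot x\,d\mu_\tau$ equals the stated bound.
\end{proof}

\subsection{Empirical marginals}

In this subsection, the hypotheses of Theorem~\ref{thm:sample} hold and $C$ depends only on $d,\lambda,\epsilon,L$. Assumption~\ref{as:z} holds with $\kappa=\lambda$ and $\omega=L^2/(4\lambda)$. Subtracting constants, we arrange that $c(0,0)=0$ and $\mu(f)=0$. Set
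\[
\mm=\mm(\mu,\nu):=1+\|X\|_q+\|Y\|_q,\qquad\psi:=Q_\lambda g.
\]

\begin{lemma}\label{lem:mom}
We have $\|h(X)\|_q+\|Z\|_q\le C\mm$ and $\|f(X)\|_{q/2}+\|\psi(Y)\|_2\le C\mm^2$.
\end{lemma}

\begin{proof}
The first bound is Lemma~\ref{lem:h}(ii). For $\mu$-a.e.\ $x$, the measure $\pi_x:=r(x,\cdot)\eta$ is a probability measure with mean $x$. For two such points,
\[
0\le\epsilon H(\pi_{x'}\mid\pi_x)\le f(x')-f(x)-h(x)\cdot(x'-x)+L|x-x'|.
\]
By symmetry, $|f(x)-f(x')|\le(L+|h(x)|+|h(x')|)\,|x-x'|$. Integrating in $x'$ and using H\"older's inequality gives the bound on $f$.

Taking $\varrho=\mu$ and $\varrho=\mu^Z$ in \eqref{eq:gibbs}, we find
\[
\E[c_h(X,Z)-f(X)\mid Z]\le g(Z)\le C\mm(\mm+|Z|).
\]
Hence $\|g(Z)\|_2\le C\mm^2$. It remains to use $\psi(Y)=g(Z)+\lambda|Z-Y|^2$.
\end{proof}

We now cut the space into blocks on which $r(x,z)$ is nearly constant in $x$. For $k\in\mathbb Z^d$, let $T_k:=k+[0,1)^d$ and $\kk:=1+|k|$, and define
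\[
U_k(x):=\bigl(h(x),\,f(x)-c_h(x,k)\bigr)\in\R^{d+1}.
\]
Let $\mathcal A_k$ consist of those preimages under $U_k$ of the unit lattice cubes of $\R^{d+1}$ that have positive $\mu$-measure. For $A\in\mathcal A_k$, fix a point $x_A\in A$ and put
\[
\varphi_z(x):=\frac{r(x,z)}{r(x_A,z)},\qquad x\in A,\ z\in T_k.
\]
Observe that
\[
f(x)-c_h(x,z)=\bigl[f(x)-c_h(x,k)\bigr]+h(x)\cdot(z-k)-\bigl[c(x,z)-c(x,k)\bigr].
\]
Since $U_k$ varies within a unit cube on $A$, it follows that for $x\in A$ and $z,z'\in T_k$,
\begin{equation}\label{eq:block}
C^{-1}\le\varphi_z(x)\le C,\qquad|\varphi_z(x)-\varphi_{z'}(x)|\le C|z-z'|,\qquad r(x,z)\le C\,\frac{\mu^z(A)}{\mu(A)}.
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $s_1(z):=\|r(\cdot,z)\|_{L^2(\mu)}$ and $s_2(x):=\|(1+|\cdot|)\,r(x,\cdot)\|_{L^2(\eta)}$. Then
\begin{gather}
\eta(T_k)\le C\mm^q\kk^{-q},\qquad\sum_k\sum_{A\in\mathcal A_k}\kk^{1-q/8}\mu(A)^{1/8}\le C\mm^{q/8},\label{eq:sum}\\
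\|s_1\|_{L^{4/3}(\eta)}+\|s_2\|_{L^{4/3}(\mu)}\le C\mm^{q/4}.\label{eq:norms}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is Markov's inequality. Let $p_j$ be the probability that $U_k(X)$ lies in the lattice cube indexed by $j\in\mathbb Z^{d+1}$. Lemma~\ref{lem:mom} gives $\|U_k(X)\|_{q/2}\le C\mm^2\kk$. Since $q/14>d+1$, H\"older's inequality yields
\[
\sum_jp_j^{1/8}\le\Bigl(\sum_jp_j(1+|j|)^{q/2}\Bigr)^{1/8}\Bigl(\sum_j(1+|j|)^{-q/14}\Bigr)^{7/8}\le C\mm^{q/8}\kk^{q/16}.
\]
As $q/16>d+1$, summing over $k$ proves \eqref{eq:sum}.

For $z\in T_k$, \eqref{eq:block} gives $s_1(z)\le C\sum_{A\in\mathcal A_k}\mu^z(A)\mu(A)^{-1/2}$. For any $p\ge1$ we also have $\int_{T_k}\mu^z(A)^p\,\eta(dz)\le\pi(A\times T_k)$. Using this with $p=4/3$, and then with $p=2$ in \eqref{eq:block}, the triangle inequality gives
\[
\|s_1\|_{L^{4/3}(\eta)}\le C\sum_{k,A}\frac{\pi(A\times T_k)^{3/4}}{\mu(A)^{1/2}},\qquad
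\|s_2\|_{L^{4/3}(\mu)}\le C\sum_{k,A}\kk\,\frac{\pi(A\times T_k)^{1/2}}{\mu(A)^{1/4}}.
\]
Because $\pi(A\times T_k)\le\min\{\mu(A),\eta(T_k)\}$, both fractions are at most $\mu(A)^{1/8}\eta(T_k)^{1/8}$. Now \eqref{eq:norms} follows from \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
We sample one marginal at a time. Let $\Theta$ denote $M(\mu_n,\nu)-M(\mu,\nu)$ or $M(\mu,\nu_n)-M(\mu,\nu)$. It is measurable by Theorem~\ref{thm:W2}. Let $\mm_n$ denote $\mm(\mu_n,\nu)$ or $\mm(\mu,\nu_n)$ accordingly, so that $\E\mm_n^q\le C\mm^q$. In each case we show that $\E\Theta$ and $\E\Theta^-$ are at most $C\mm^qn^{-1/2}$. The same bound then holds for $\E|\Theta|=\E\Theta+2\E\Theta^-$.

\medskip\noindent\emph{Step 1: sampling $\mu$, upper bound.}
Almost surely, $\pi^n:=r\,(\mu_n\otimes\eta)$ is a martingale coupling of $\mu_n$ and $u_n\eta$, where $u_n(z):=\mu_n(r(\cdot,z))$. We have $H(\pi^n\mid\mu_n\otimes u_n\eta)\le H(\pi^n\mid\mu_n\otimes\eta)$, and
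\[
\E\Bigl[\int c\,d\pi^n+\epsilon H(\pi^n\mid\mu_n\otimes\eta)\Bigr]=\int c\,d\pi+\epsilon H(\pi\mid\mu\otimes\eta).
\]
To couple $u_n\eta$ with $\nu$, keep the measure $\min\{u_n(z),1\}\,\gamma(dz,dy)$ and couple the remaining masses arbitrarily. This gives
\[
W_2^2(u_n\eta,\nu)\le W_2^2(\eta,\nu)+2\int(|z|^2+|y|^2)\,|u_n(z)-1|\,d\gamma.
\]
Since $\E|u_n(z)-1|\le s_1(z)n^{-1/2}$, H\"older's inequality with exponents $4$ and $4/3$ and \eqref{eq:norms} give $\E\Theta\le C\mm^{2+q/4}n^{-1/2}$.

\medskip\noindent\emph{Step 2: sampling $\mu$, lower bound.}
For $A\in\mathcal A_k$, define
\[
\Phi_{k,A}:=\{\one_A\varphi_z:z\in T_k\}\cup\{\one_A\},\qquad
D_{k,A}:=\sup_{\varphi\in\Phi_{k,A}}\frac{|\mu_n(\varphi)-\mu(\varphi)|}{\mu(\varphi)}.
\]
By \eqref{eq:block}, this class has envelope $F:=C\one_A$. For every probability measure $P$ and every $\tau\le1$, it is covered by at most $(C/\tau)^d$ balls of radius $\tau\|F\|_{L^2(P)}$ in $L^2(P)$. For such a class, the maximal inequality \cite[Theorem 2.14.1]{VW} states that
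\[
\Bigl\|\sup_\varphi|\mu_n(\varphi)-\mu(\varphi)|\Bigr\|_2\le C\|F\|_{L^2(\mu)}\,n^{-1/2}.
\]
Since $\mu(\varphi)\ge\mu(A)/C$, we obtain
\begin{equation}\label{eq:D}
\|D_{k,A}\|_2\le C\,(n\mu(A))^{-1/2}.
\end{equation}

Set $\bar r(x,z):=r(x,z)/(1+D_{k,A})$ on $A\times T_k$. Almost surely, each sample point lies in a member of $\mathcal A_k$ for every $k$. Then, for every $k$ and every $z\in T_k$,
\[
\mu_n(\bar r(\cdot,z))\le\sum_{A\in\mathcal A_k}\mu^z(A)=1.
\]
Hence $H(\varrho\mid\mu_n)\ge\varrho(\log\bar r(\cdot,z))$ for all probability measures $\varrho\ll\mu_n$.

Fix the sample, and let $(\hat\pi,\hat\eta)$ be optimal for $(\mu_n,\nu)$. Apply the last inequality to the conditional laws of $\hat\pi$ given $z$. Using $\int c\,d\hat\pi=\int c_h\,d\hat\pi$ and $\hat\eta(g)+\lambda W_2^2(\hat\eta,\nu)\ge\nu(\psi)$, we get
\begin{equation}\label{eq:lower}
M(\mu_n,\nu)\ge\mu_n(f)+\nu(\psi)-\epsilon\sum_{k,A}\hat\pi(A\times T_k)\log(1+D_{k,A}).
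\end{equation}
The mass $\hat\pi(A\times T_k)$ is at most $\mu_n(A)\le(1+D_{k,A})\mu(A)$, and also at most $\hat\eta(T_k)\le1$. Moreover, $(1+D)^{3/4}\log(1+D)\le4D$ for $D\ge0$. By the first bound of \eqref{eq:sum} for the empirical problem, each summand is therefore at most
\[
4\mu(A)^{3/4}\,\hat\eta(T_k)^{1/8}D_{k,A}\le C\mm_n^{q/8}\kk^{-q/8}\mu(A)^{3/4}D_{k,A}.
\]
By Cauchy--Schwarz and \eqref{eq:D}, the right-hand side has expectation at most $C\mm^{q/8}\kk^{-q/8}\mu(A)^{1/4}n^{-1/2}$. Summing with \eqref{eq:sum} gives $C\mm^{q/4}n^{-1/2}$. Finally, $M(\mu,\nu)=\nu(\psi)$ and $\E|\mu_n(f)|\le C\mm^2n^{-1/2}$. Thus \eqref{eq:lower} gives the required bound on $\E\Theta^-$.

\medskip\noindent\emph{Step 3: sampling $\nu$, lower bound.}
By \eqref{eq:weak}, $\Theta\ge\nu_n(\psi)-\nu(\psi)$. Lemma~\ref{lem:mom} then gives $\E\Theta^-\le C\mm^2n^{-1/2}$.

\medskip\noindent\emph{Step 4: sampling $\nu$, upper bound.}
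Realize the sample as the second coordinates of i.i.d.\ pairs $(Z_j,Y_j)\sim\gamma$. Let $(\hat f,\hat h)$ be the normalized dual optimizer for $(\mu,\nu_n)$, and let $\hat g:=\Gamma_{\hat f,\hat h}$. By Lemma~\ref{lem:mom},
\[
\|\hat f\|_{L^4(\mu)}+\|(1+|\cdot|)\hat h\|_{L^4(\mu)}\le C\mm_n^2.
\]
Since $s_1(Z_j)<\infty$ a.s., we may apply \eqref{eq:gibbs} for $(\hat f,\hat h)$ with $\varrho=\mu^{Z_j}$, the population Gibbs law. This yields
\[
Q_\lambda\hat g(Y_j)\le\lambda|Z_j-Y_j|^2+\hat g(Z_j)\le\Xi_j-\int\bigl[\hat f(x)+\hat h(x)\cdot(Z_j-x)\bigr]r(x,Z_j)\,\mu(dx),
\]
where
\[
\Xi_j:=\lambda|Z_j-Y_j|^2+\mu^{Z_j}(c(\cdot,Z_j))+\epsilon H(\mu^{Z_j}\mid\mu),\qquad\E\Xi_j=M(\mu,\nu).
\]
Define
\[
v_n(x):=\frac1n\sum_jr(x,Z_j)-1,\qquad w_n(x):=\frac1n\sum_j\frac{Z_j-x}{1+|x|}\,r(x,Z_j).
\]
Average over $j$, add $\mu(\hat f)$, and apply H\"older's inequality to get
\[
M(\mu,\nu_n)\le\frac1n\sum_j\Xi_j+C\mm_n^2\bigl(\|v_n\|_{L^{4/3}(\mu)}+\|w_n\|_{L^{4/3}(\mu)}\bigr).
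\]
For $\mu$-a.e.\ $x$, the marginal and martingale constraints on $\pi$ show that $v_n(x)$ and $w_n(x)$ are centered. Each has second moment at most $s_2(x)^2/n$. One more application of H\"older's inequality, with \eqref{eq:norms}, gives
\[
\E\Theta\le C(\E\mm_n^8)^{1/4}\,\|s_2\|_{L^{4/3}(\mu)}\,n^{-1/2}\le C\mm^{2+q/4}n^{-1/2}.
\]

\medskip\noindent\emph{Step 5: two samples.}
Conditionally on $\mu_n$, apply Steps 3 and 4 to the pair $(\mu_n,\nu)$:
\[
\E|M(\mu_n,\nu_{n'})-M(\mu_n,\nu)|\le C\,\E[\mm(\mu_n,\nu)^q]\,(n')^{-1/2}\le C\mm^q(n')^{-1/2}.
\]
Adding the bound from Steps 1 and 2 completes the proof.
\end{proof}

\subsection{Convergence to the martingale optimal transport problem}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Write $M_0:=\MOT(\mu,\nu)$. Let $(X,Z,Y)$ be any triple with $\E[Z\mid X]=X$. Replacing $Z$ by $Z+\sigma G$ and using \eqref{eq:channel} with data processing gives
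\begin{equation}\label{eq:smooth}
M^{\lambda,\epsilon}(\mu,\nu)\le\E\bigl[c(X,Z)+\lambda|Z-Y|^2\bigr]+L\sqrt d\,\sigma+\lambda d\sigma^2+\frac{\epsilon d}2\log\Bigl(1+\frac{\E|Z|^2}{d\sigma^2}\Bigr).
\end{equation}
With $Z=Y$ and $\sigma=1/\lambda$, this proves the upper bound on $M^{\lambda,\epsilon}-M_0$ in (a), whether or not (b) holds.

Assume (b). For any such triple, $\E[h(X)\cdot(Y-X)]=\E[h(X)\cdot(Y-Z)]$. Hence
\[
M_0\le\E c(X,Z)+(L+\|h\|_{L^2(\mu)})\,\|Z-Y\|_2\le J(X,Z,Y)+\frac{(L+\|h\|_{L^2(\mu)})^2}{4\lambda}.
\]
This proves (a).

Conversely, assume (a). For $b\in L^2(\mu;\R^d)$, let $V_0(b)\in(-\infty,\infty]$ be the infimum of $\E c(X,Y)$ over couplings of $\mu$ and $\nu$ with $\E[Y\mid X]=b(X)$. Then $V_0$ is convex and $V_0(\mathrm{id})=M_0$.

Put $s:=\|b-\mathrm{id}\|_{L^2(\mu)}$. Apply \eqref{eq:smooth} with $Z=Y+X-b(X)$, let $\epsilon\to0$ and then $\sigma\to0$, and use (a). We obtain
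\[
M_0-C/\lambda\le V_0(b)+Ls+\lambda s^2\qquad\text{for all }\lambda\ge1.
\]
For $0<s\le1$, the choice $\lambda=1/s$ gives $V_0(b)\ge M_0-(C+L+1)s$. By convexity, this holds for all $b$. The epigraph of $V_0$ is thus disjoint from the open convex set
\[
\{(b,t):t<M_0-(C+L+1)\|b-\mathrm{id}\|_{L^2(\mu)}\}.
\]
A separating hyperplane cannot be vertical, and so it yields $h\in\partial V_0(\mathrm{id})$. The subgradient inequality for $h$ is (b).
\end{proof}

\end{document}
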